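\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\G{\mathbb G}
\def\B{\mathbb B}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Singular curves and the differentiability of optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how scarce the singular curves of a totally nonholonomic distribution must be for optimal transport maps to be approximately differentiable almost everywhere. By a theorem of Figalli and Rifford, it suffices that they lie in a closed set of measure zero, such as a Martinet surface. We prove that for a real-analytic distribution this condition is also necessary if the conclusion is to hold for every metric, and that a nonabelian Carnot group has this regularity property if and only if it is fat. The counterexamples have positive H\"older continuous densities, and they occur in structures which satisfy the Sard conjecture. We also show that, in a Carnot group of dimension five, the distance from a compact set can fail to be approximately differentiable on a set of positive measure. The proofs rest on an anisotropic rescaling of the geodesic flow around a foliation by singular geodesics.
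\end{abstract}

\section{Introduction}

Throughout the paper, $\Delta$ is a smooth totally nonholonomic distribution of rank $m<n$ on a connected $n$-dimensional manifold $M$. Given a local frame $X^1,\dots,X^m$ of $\Delta$, we set $h^i(\psi)=\langle\psi,X^i\rangle$ for $\psi\in T^*M$. We denote by $\vec h^i$ the corresponding Hamiltonian vector fields and by $\Delta^\perp$ the set of nonzero covectors which annihilate $\Delta$. A horizontal curve $\gamma$, with $\dot\gamma=\sum_i u_iX^i(\gamma)$, is \emph{singular} if it is a critical point of the end-point mapping. Equivalently (see \cite[Appendix A]{br}), it has an \emph{abnormal lift}, that is, an absolutely continuous lift $\psi$ with values in $\Delta^\perp$ such that $\dot\psi=\sum_iu_i\vec h^i(\psi)$.

The Sard conjecture predicted that the singular curves issued from a given point reach a set of measure zero. In dimension three, all nonconstant singular curves lie in the Martinet surface, and one expects more. A strong form of the conjecture was obtained there by Zelenko and Zhitomirskii \cite{zz} for generic distributions, by Belotto da Silva and Rifford \cite{br} for smooth Martinet surfaces and a class of singular analytic ones, and by Belotto da Silva, Figalli, Parusi\'nski and Rifford \cite{bfpr} for all analytic distributions. In higher dimension, smooth counterexamples were recently found by Lerario, Rizzi and Tiberio \cite{lrt} and by Wang and Zelenko \cite{wz}. For the minimizing version of the conjecture, which the present paper does not decide, we refer to \cite{riffordsub}.

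One of the main reasons for wanting singular curves to be negligible is to recover the almost everywhere regularity that distance functions and optimal transport maps have in Riemannian geometry. Our purpose is to find the condition on singular curves which governs this regularity for transport maps. It turns out to be much stronger than the Sard property.

Let $g$ be a smooth metric on $\Delta$ whose distance $d$ is complete, and consider the transport problem with cost $d^2$. We say that $(\Delta,g)$ has \emph{differentiable transport} if, for all compactly supported probability measures $\mu,\nu$ with $\mu$ absolutely continuous, the optimal plan is unique and is induced by a map which is approximately differentiable $\mu$-almost everywhere. Here and below, differentiability, H\"older continuity and rectifiability refer to local coordinates, and $|A|$ is the Lebesgue measure of $A$.

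Riemannian manifolds have this property \cite{cms}. There, by De Philippis and Figalli \cite{dpf}, the optimal map between positive H\"older densities is even of class $C^1$ outside a closed set of measure zero. After the works of Ambrosio and Rigot \cite{ar} and of Agrachev and Lee \cite{al}, Figalli and Rifford \cite{fr} proved a theorem which gives differentiable transport as soon as the nonconstant singular curves lie in a closed set of measure zero (see Appendix \ref{appFR}). This differentiability is the starting point of the Jacobian estimates of Barilari and Rizzi \cite{bari}. Some results do allow singular geodesics to carry mass, for instance the Jacobian inequality of \cite{bks} on corank one Carnot groups. Obstructions to the stability of optimal maps are given in \cite{hz}. We know of no earlier example of an optimal map which is not approximately differentiable on a set of positive measure.

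Our first result is a converse of the theorem of Figalli and Rifford.

\begin{theorem}\label{THManalytic}
Assume that $M$ and $\Delta$ are real-analytic. The following are equivalent:
\begin{itemize}
\item[(i)] some closed set of measure zero contains all nonconstant singular curves;
\item[(ii)] $(\Delta,g)$ has differentiable transport for every complete smooth metric $g$.
\end{itemize}
\end{theorem}

On a Carnot group there is no need to choose the metric. Let $V_1\oplus\dots\oplus V_s$, with $s\ge2$, be the stratification of the Lie algebra. The group is \emph{fat} if $s=2$ and $[X,V_1]=V_2$ for every nonzero $X\in V_1$.

\begin{theorem}\label{THMcarnot}
A nonabelian Carnot group, equipped with any left-invariant metric on its first layer, has differentiable transport if and only if it is fat.
\end{theorem}

Thus the property fails in every Carnot group of step at least three, and already in the product of the first Heisenberg group with a line.

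Both theorems come from a local construction, which needs no analyticity. We write $\nabla$ for the horizontal gradient, and we call \emph{calibration} a smooth function $f$ on an open subset of $M$ such that $|\nabla f|=1$. Put $X=\nabla f$. Let $\mathcal W^1$ be the module of vector fields generated by the $\ad_X^kY$, where $k\ge0$ and $Y$ is a section of $\Delta\cap\ker df$, and let $\mathcal W^{i+1}$ be generated by $\mathcal W^i$ and $[\mathcal W^1,\mathcal W^i]$. We denote by $W^i(p)\subset\ker d_pf$ the space of values of $\mathcal W^i$ at $p$. The field $X$ and the modules $\mathcal W^i$ span a Lie algebra which contains the sections of $\Delta$, so $W^i(p)=\ker d_pf$ for large $i$. We say that $p$ is \emph{regular} if all the $W^i$ have constant dimension near $p$. Regular points form a dense open set. The \emph{order} of $f$ at a regular point $p$ is the least $\sigma$ such that $W^\sigma(p)=\ker d_pf$. An abnormal lift of an orbit of $X$ annihilates $X$ and, by differentiation, all the $\ad_X^kY$. Hence \emph{$\sigma\ge2$ whenever the orbits of $X$ are singular}.

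\begin{theorem}\label{THMlocal}
Assume that $(\Delta,g)$ has a calibration of order $\sigma\ge2$ at a regular point $\bar p$. Let $\alpha,\beta\in(0,1]$ satisfy $\alpha+1/\sigma<\beta$, and let $\epsilon\in(0,1)$. Then, in suitable coordinates near $\bar p$, there are a bounded convex open set $B$, a translate $B'$ of $B$, and a function $\rho$ with
\[
\|\rho-1\|_{C^{0,\alpha}(\overline B)}\le\epsilon,\qquad \int_B\rho=|B|,
\]
such that the following properties hold:
\begin{itemize}
\item[(i)] The optimal plan between the densities $\rho\,1_B$ and $1_{B'}$ is unique, and is induced by a homeomorphism $T:\overline B\to\overline{B'}$.
\item[(ii)] There is a compact set $K\subset B$ with $|K|\ge(1-\epsilon)|B|$ such that $T$ is not $\beta$-H\"older on any subset of $K$ of positive measure.
\end{itemize}
In particular, $T$ is approximately differentiable at almost no point of $K$.
\end{theorem}

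The last assertion follows from (ii), because a map which is approximately differentiable on a set of positive measure is Lipschitz on a subset of positive measure \cite[3.1.8]{federer}. So the partial regularity theorem of \cite{dpf} has no counterpart along singular geodesics. The next statement shows that, in rank two, the setting of \cite{br} is the only good one.

\begin{corollary}\label{CORrank}
A smooth distribution of rank two has differentiable transport for every complete metric if and only if $n=3$. A smooth distribution of odd rank always carries a complete metric without differentiable transport.
\end{corollary}

When the order is at least three, distance functions lose their differentiability too.

\begin{theorem}\label{THMdist}
Assume that $(\Delta,g)$ has a calibration of order $\sigma\ge3$ at a regular point, and let $2/\sigma<\beta\le1$.
\begin{itemize}
\item[(i)] There are compact sets $F,E\subset M$, with $|E|>0$, such that $d(F,\cdot)$ is not $\beta$-H\"older on any subset of $E$ of positive measure. In particular, it is approximately differentiable at almost no point of $E$.
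\item[(ii)] There are probability measures $\mu,\nu$ with disjoint compact supports such that $\mu$ vanishes on all countably $(n-1)$-rectifiable sets and no optimal plan between $\mu$ and $\nu$ is induced by a map.
\end{itemize}
\end{theorem}

In Euclidean space, the condition on $\mu$ in (ii) guarantees that an optimal map exists \cite{mccann}.

An example shows where these phenomena come from. For $s\ge3$, consider on $\R^{s+1}$ the orthonormal frame
\[
X=\partial_x+\sum_{k=1}^{s-1}y_0^k\,\partial_{y_k},\qquad Y=\partial_{y_0}.
\]
It defines the filiform Carnot group of step $s$, which is the Engel group for $s=3$. Along a singular curve, $y_0$ is a root of a fixed nonzero polynomial, hence is constant. The singular curves issued from a point therefore reach only a line, and the Sard property holds. On the other hand, $f=x$ is a calibration of order $s-1$. So Theorem \ref{THMlocal} applies to the Engel group, and Theorem \ref{THMdist} applies in dimension five. Taking $s$ large, we may bring $\alpha$ as close to $1$ as we wish.

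To see why, follow a horizontal curve from the origin to $\{x=1\}$, of length $1+r^2$. Its coordinate $y_0$ remains $O(r)$, so $y_{s-1}$ remains $O(r^{s-1})$. Passing from one orbit of $X$ to another may thus cost $r^2$, although the orbits are only $r^{s-1}$ apart. We can give them starting points which differ by $o(r^2)$, or speeds which differ by $o(r)$, without making any exchange profitable. Such differences can be far larger than $r^{s-1}$. We shall introduce them at infinitely many scales, on a Cantor set whose gaps are wide enough for the transitions but have small total measure.

The use of such gaps goes back to Whitney \cite{whitney} and is the mechanism of the Lusin-type theorems of Alberti \cite{alberti} and Balogh \cite{balogh}. The rescaled charts are those of Nagel, Stein and Wainger \cite{nsw}, applied here to the filtration $(W^i)$ of the space of orbits instead of the flag of $\Delta$.

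The paper is arranged as follows. Theorem \ref{THMlocal} is proved in Section \ref{SEClocal} and Theorem \ref{THMdist} in Section \ref{SECdist}. In Section \ref{SECglobal} we produce calibrations of order at least two and deduce Theorems \ref{THManalytic} and \ref{THMcarnot} and Corollary \ref{CORrank}. The appendices contain the proof of the rescaling lemma and the form of the theorem of Figalli and Rifford that we use.

\section{Proof of Theorem \ref{THMlocal}}\label{SEClocal}

\subsection{Adapted coordinates}\label{SECcoord}

We may assume that $f(\bar p)=0$. Flowing along $X$ from the hypersurface $\{f=0\}$, we obtain coordinates $p=(x,y)$ centered at $\bar p$ on a set $\mathcal V=(-L,L)\times N$, where $N$ is a ball of $\R^{n-1}$, in which $f=x$ and $X=\partial_x$. Since $[X,\mathcal W^i]\subset\mathcal W^i$, the bundles $W^i$ are invariant under translation in $x$. After shrinking $\mathcal V$, there are therefore a frame $Z_1,\dots,Z_{n-1}$ of $TN$ and weights $1=w_1\le\dots\le w_{n-1}=\sigma$ such that $W^i$ is spanned by the $Z_k$ with $w_k\le i$. We add $Z_0=\partial_x$, with weight $w_0=1$. The Jacobi identity gives $[\mathcal W^i,\mathcal W^j]\subset\mathcal W^{i+j}$, and $Z_0$ commutes with the other fields. Hence
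\begin{equation}\label{structure}
[Z_k,Z_l]=\sum_{w_j\le w_k+w_l}c^j_{kl}\,Z_j
\end{equation}
with smooth coefficients. Moreover $\Delta$ has an orthonormal frame $X,Y_1,\dots,Y_{m-1}$ with
\begin{equation}\label{frame}
Y_i=\sum_{k\ge1,\ w_k=1}A_{ik}(x,y)\,Z_k .
\end{equation}

Fix a compact neighborhood $\mathcal C\subset\mathcal V$ of $\bar p$. As $d$ induces the topology of $M$, we can choose $\ell\in(0,1)$ and a ball $N_0\subset N$ such that any two points of $[-3\ell,3\ell]\times\overline{N_0}$ are at distance at most $1$, and all minimizing curves between them stay in $\mathcal C$. With $e_0=(1,0)$, we set
\[
B=(-\ell,\ell)\times N_0,\qquad B_t=B+te_0,\qquad B'=B_\ell .
\]
The letter $C$ denotes constants which depend only on the data fixed so far.

For $r\in(0,1]$, let $|\cdot|_r$ be the Riemannian norm on $\mathcal V$ which makes the fields $r^{w_k}Z_k$ orthonormal, and let $d_r$ be its distance. Put $Q=\sum_kw_k$ and
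\[
\Phi_{p,r}(z)=\exp\Big(\sum_{k=0}^{n-1}z_k\,r^{w_k}Z_k\Big)(p).
\]
The following classical lemma is proved in Appendix \ref{appcharts}.

\begin{lemma}\label{LEMcharts}
There is $\delta\in(0,1)$ such that, for all $p\in\mathcal C$ and $r\in(0,1]$, the map $\Phi_{p,r}$ is a diffeomorphism from $\B=\{|z|<\delta\}$ onto an open subset of a fixed compact part of $\mathcal V$, and:
\begin{itemize}
\item[(i)] the matrix whose columns are the pull-backs $\hat Z_k$ of the $r^{w_k}Z_k$, and its inverse, are bounded with all their derivatives, uniformly in $p$ and $r$;
\item[(ii)] the pull-back of $|\cdot|_r$ is within a factor $2$ of the Euclidean norm;
\item[(iii)] the pull-back of Lebesgue measure is $r^Q\mathsf m(z)\,dz$, where $\mathsf m$ and $1/\mathsf m$ are bounded with all their derivatives, uniformly in $p$ and $r$.
\end{itemize}
\end{lemma}

It follows that
\begin{equation}\label{distchart}
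|z|/2\le d_r\big(p,\Phi_{p,r}(z)\big)\le|z|\qquad\forall z\in\B,
\end{equation}
that $\Phi_{p,r}(\B)$ contains the open $d_r$-ball of center $p$ and radius $\delta/2$, and that the concentric ball of radius $s\le\delta/2$ has measure comparable to $s^nr^Q$. On all these charts we also have
\begin{equation}\label{euclid}
C^{-1}r^\sigma|v|_r\le|v|\le Cr|v|_r
\end{equation}
for every tangent vector $v$. We set $\tau=\delta/100$.

\subsection{Construction of the Cantor set}\label{SECcantor}

\begin{lemma}\label{LEMcells}
There is an integer $\mathsf N$, and for every $\epsilon'>0$ there is a constant $C_{\epsilon'}$, with the following property. For every nonempty open set $U\subset B$ and every sufficiently small $r$, there are finitely many points $p_i\in U$, functions $\chi_i\in C_c^\infty(U)$ and integers $\kappa_i\in\{1,\dots,\mathsf N\}$ such that:
\begin{itemize}
\item[(i)] the supports $S_i$ of the $\chi_i$ are pairwise disjoint, and
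\[
S_i\subset\Phi_{p_i,r}(\{|z|\le\tau\}),\quad \Phi_{p_i,r}(\B)\subset U,\quad \|\chi_i\circ\Phi_{p_i,r}\|_{C^3}\le C_{\epsilon'};
\]
\item[(ii)] the interiors $U_i$ of the sets $\{\chi_i=1\}$ satisfy $|U\setminus\bigcup_iU_i|\le\epsilon'$;
\item[(iii)] $\kappa_i\ne\kappa_l$ whenever $i\ne l$ and $d_r(p_i,p_l)\le10\tau$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMcells}]
Let $\{p_i\}$ be a maximal subset of $U$ whose mutual $d_r$-distances are at least $\tau/4$. By comparison of volumes, it has at most $Cr^{-Q}$ elements. For the same reason, the number of them within distance $10\tau$ of a given one is at most some $\mathsf N$ independent of $U$ and $r$. We obtain (iii) by choosing the $\kappa_i$ one after the other.

Set $R_i=|\Phi_{p_i,r}^{-1}|$ on the $i$-th chart and $R_i=\delta$ elsewhere. By maximality and \eqref{distchart}, the sets $\{R_i<\tau/2\}$ cover $U$. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<e<\tau/4$, define
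\[
\chi_i=\theta\Big(\frac{\tau-R_i}{e}\Big)\prod_{l<i}\theta\Big(\frac{R_l-\tau}{e}\Big).
\]
On the support of $\chi_i$ we have $R_i\le\tau-e$, and $R_l\ge\tau+e$ for $l<i$. So the supports are disjoint. Each factor is smooth, and by Lemma \ref{LEMcharts}(i) its iterated derivatives along the fields $r^{w_k}Z_k$ are bounded in terms of $e$. At most $\mathsf N$ factors are not identically $1$ on $\{R_i\le\tau\}$. This gives a $C^3$ bound depending only on $e$.

A point of $U$ which lies in none of the shells $\{|R_l-\tau|\le2e\}$ belongs to $U_i$, where $i$ is the first index such that $R_i<\tau$ at this point. The shells have total measure at most $Cr^{-Q}\cdot Cer^Q$, and we choose $e$ so that this is at most $\epsilon'/2$. Finally, we discard the indices for which $\Phi_{p_i,r}(\B)\not\subset U$. By \eqref{euclid}, this loses only points of $U$ within Euclidean distance $Cr$ of the complement of $U$. These have measure at most $\epsilon'/2$ when $r$ is small.
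\end{proof}

Fix an exponent $a$ such that
\begin{equation}\label{exponent}
1+\sigma\alpha<a<\sigma\beta .
\end{equation}
Starting from $U^0=B$ and $r_0=1$, we apply Lemma \ref{LEMcells}, for $j=1,2,\dots$, to $U=U^{j-1}$ with $\epsilon'=2^{-j}\epsilon|B|$ and with a scale $r_j$. We call the resulting sets $S_i$ and $U_i$ the \emph{cells} and the \emph{plateaus} of generation $j$, and we denote their unions by $S^j$ and $U^j$. We write $C_j$ for constants which may depend on $j$ but not on the scales. We require that
\begin{equation}\label{scales}
r_j\le r_{j-1}/2,\qquad r_j^a\le r_{j-1}^a/(4\mathsf N),
\end{equation}
and we shall later ask each $r_j$ to be smaller still, in terms of $C_j$. By \eqref{scales},
\begin{equation}\label{tail}
\mathsf N\sum_{l>j}r_l^a\le r_j^a/3\qquad\forall j\ge0 .
\end{equation}
The chart of a cell of generation $j$ is connected, so it lies in a single plateau of generation $j-1$. Since $U^j\subset S^j\subset U^{j-1}$, the set
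\[
K=\bigcap_jS^j=\bigcap_jU^j
\]
is compact, and $|K|\ge(1-\epsilon)|B|$. It is totally disconnected, because the cells of generation $j$ are disjoint compact sets of diameter at most $Cr_j$. For $p\in K$, let $\kappa^j(p)$ be the integer attached to the cell of generation $j$ which contains $p$. We define a continuous function on $K$ by
\begin{equation}\label{defu}
u(p)=\sum_{j\ge1}r_j^a\,\kappa^j(p).
\end{equation}

\begin{lemma}\label{LEMrough}
The function $u$ is not $\beta$-H\"older on any subset of $K$ of positive measure.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMrough}]
Let $A\subset K$ have positive measure. By Fubini's theorem in a flow box of $Z_{n-1}$, there is $p\in A$ such that $0$ is a density point of $\{t\mid\exp(tZ_{n-1})(p)\in A\}$. For every large $j$ we can therefore find $s\in[5\tau,6\tau]$ such that
\[
q=\exp\big(s\,r_j^\sigma Z_{n-1}\big)(p)\in A .
\]
By \eqref{distchart}, $5\tau/2\le d_{r_j}(p,q)\le6\tau$. Each point of a cell is within $d_{r_j}$-distance $\tau$ of its center. So $p$ and $q$ lie in different cells of generation $j$, whose centers are at distance at most $8\tau$, and $\kappa^j(p)\ne\kappa^j(q)$. Moreover $q$ lies in the chart of the cell of $p$, since $7\tau<\delta/2$. Hence $\kappa^l(p)=\kappa^l(q)$ for $l<j$. By \eqref{tail},
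\[
|u(p)-u(q)|\ge\tfrac23\,r_j^a,\qquad\text{whereas}\qquad|p-q|\le Cr_j^\sigma .
\]
The result follows from $a<\sigma\beta$.
\end{proof}

\subsection{Perturbation of the geodesic flow in one cell}

By \eqref{frame}, the sub-Riemannian Hamiltonian at a covector $\xi\,dx+\zeta$, with $\zeta\in T^*N$, is
\[
H=\frac12\Big(\xi^2+\sum_i\langle\zeta,Y_i\rangle^2\Big).
\]
We denote by $\mathrm{Exp}_q(t\psi)$ the projection at time $t$ of the trajectory of $H$ which starts from $\psi\in T_q^*M$. In particular, $\mathrm{Exp}_q(tb\,dx)=q+bte_0$. The next proposition is the key point. A perturbation of the potential of size $\eta r^2$ moves the geodesics by a fraction $O(\eta)$ of the cell, even in the directions where the cell has width $r^\sigma$, and it does so for a time which does not depend on $r$.

\begin{proposition}\label{PROPflow}
There is $\eta_0\in(0,1]$ with the following property. Let $p\in B$ and $r\in(0,1]$ be such that $\Omega=\Phi_{p,r}(\B)\subset B$, and let $b\in[1,2]$. Let $P$ be a smooth function with support $S\subset\Phi_{p,r}(\{|z|\le\tau\})$ such that
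\[
\eta:=r^{-2}\|P\circ\Phi_{p,r}\|_{C^3}\le\eta_0 .
\]
Then for $t\in[0,\ell]$ and $q\in\Omega$ we have
\begin{equation}\label{perturbed}
\mathrm{Exp}_q\big(t\,d_q(bx+P)\big)=\Psi_t(q)+bte_0,
\end{equation}
where $\Psi_t$ is a diffeomorphism of $\Omega$ equal to the identity outside $S$. The velocity of the geodesic \eqref{perturbed} differs from $bX$ by at most $Cr\eta$. In the coordinates $(x,y)$,
\begin{equation}\label{jacobian}
|\det D\Psi_t-1|\le C\eta,\qquad|D\det D\Psi_t|\le C\eta\,r^{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPflow}]
Write $z=(z_0,z')$. The chart has the form $\Phi_{p,r}(z)=(x_p+rz_0,\Phi'(z'))$. We use the moving coordinates $(z,\hat\xi,\hat\zeta)$ defined by
\[
x=x_p+bt+rz_0,\qquad y=\Phi'(z'),\qquad\xi=b+r\hat\xi,\qquad(\Phi')^*\zeta=r^2\hat\zeta .
\]
Only fields of weight one appear in \eqref{frame}, for every value of $x$. Therefore $\langle\zeta,Y_i\rangle=r\langle\hat\zeta,\hat Y_i\rangle$, where
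\[
\hat Y_i(t,z)=\sum_{k\ge1,\ w_k=1}A_{ik}\big(x_p+bt+rz_0,\Phi'(z')\big)\,\hat Z_k(z').
\]
The symplectic form is $r^2$ times the standard form in the new variables, and
\[
H=\frac{b^2}2+br\hat\xi+r^2\hat H,\qquad\hat H=\frac12\Big(\hat\xi^2+\sum_i\langle\hat\zeta,\hat Y_i\rangle^2\Big).
\]
The term $br\hat\xi$ generates the translation at speed $b$, which is absorbed by the motion of the coordinates. So the geodesic equations are Hamilton's equations for $\hat H$.

The function $\hat H$ is a quadratic form in $(\hat\xi,\hat\zeta)$. By Lemma \ref{LEMcharts}, its coefficients are bounded with all their $z$-derivatives, uniformly in $t,p,r,b$. Its flow fixes every point of the zero section. Hence this flow is defined for $t\in[0,\ell]$, and is uniformly bounded in $C^3$, on a fixed neighborhood of $\{|z|\le\tau\}\times\{0\}$. The initial covector $d(bx+P)$ corresponds to
\[
(\hat\xi,\hat\zeta)=d\big(r^{-2}P\circ\Phi_{p,r}\big),
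\]
which is $O(\eta)$ in $C^2$ and vanishes outside $\Phi_{p,r}^{-1}(S)$. Consequently, for small $\eta$, the momentum $(\hat\xi,\hat\zeta)$ remains $O(\eta)$, and the position $\hat\Psi_t(z)$ at time $t$ satisfies
\[
\|\hat\Psi_t-\mathrm{Id}\|_{C^2}\le C\eta,\qquad\hat\Psi_t=\mathrm{Id}\ \text{ outside }\Phi_{p,r}^{-1}(S).
\]
If $\eta_0$ is small, $\hat\Psi_t$ is thus a diffeomorphism of $\B$, and we obtain \eqref{perturbed} with $\Psi_t=\Phi_{p,r}\circ\hat\Psi_t\circ\Phi_{p,r}^{-1}$. The velocity is
\[
(b+r\hat\xi)X+r\sum_i\langle\hat\zeta,\hat Y_i\rangle Y_i=bX+O(r\eta).
\]
Lastly, by Lemma \ref{LEMcharts}(iii),
\[
(\det D\Psi_t)\circ\Phi_{p,r}=\frac{\mathsf m\circ\hat\Psi_t}{\mathsf m}\,\det D\hat\Psi_t=1+O(\eta)\quad\text{in }C^1(\B).
\]
Together with \eqref{euclid}, this gives \eqref{jacobian}.
\end{proof}

\subsection{End of the proof}

We define smooth functions on $\mathcal V$ by $\phi^0=x$ and
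\[
\phi^j=\phi^{j-1}+\sum_iP_i,\qquad P_i=r_j^a\,\kappa_i\,\chi_i\cdot(x-x_{p_i}),
\]
where the sum runs over the cells of generation $j$. On each plateau of generation $j$, the function $\phi^j$ is of the form $\mathrm{const}+bx$, with $b\in[1,2]$ by \eqref{tail}. Near a point $p\in K$, its slope is $1+\sum_{l\le j}r_l^a\kappa^l(p)$. We set $T^j_t(p)=\mathrm{Exp}_p(t\,d_p\phi^j)$ for $p\in B$, and $T^j_t(p)=p+te_0$ for $p\in\R^n\setminus B$.

Since $x-x_{p_i}=r_jz_0$ in the chart of the cell, we have
\[
r_j^{-2}\|P_i\circ\Phi_{p_i,r_j}\|_{C^3}\le\eta_j:=C_jr_j^{a-1}.
\]
By \eqref{exponent}, we can take $r_j$ so small that $\eta_j\le\eta_0$ and that $\eta_jr_j^{-\sigma\alpha}$ is as small as we please. Proposition \ref{PROPflow} then applies in every cell of generation $j$, and gives
\[
T^j_t=T^{j-1}_t\circ\Psi^j_t\qquad\forall t\in[0,\ell],
\]
where $\Psi^j_t$ is a diffeomorphism which preserves each cell and is the identity outside $S^j$. By induction, $T^j_t$ is a diffeomorphism of $\R^n$ which maps $B$ onto $B_t$. The map $\Psi^j_t$ and its inverse move points by at most $Cr_j$, and $T^{j-1}_t$ is a translation on each cell of generation $j$. So $T^j_t$ and $(T^j_t)^{-1}$ converge, uniformly in $(t,p)$, to mutually inverse homeomorphisms $T_t$ and $T_t^{-1}$. We set $T=T_\ell$. On $K$ we have
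\[
T(p)=p+\ell\big(1+u(p)\big)e_0,
\]
so assertion (ii) of Theorem \ref{THMlocal} follows from Lemma \ref{LEMrough}.

\paragraph{The density.} Let $J^j=\det DT^j_\ell$. As $J^{j-1}=1$ on $U^{j-1}$, we have $J^j-J^{j-1}=\det D\Psi^j_\ell-1$ everywhere. Interpolating between the two bounds of \eqref{jacobian}, and taking $r_j$ small enough, we get
\[
\|J^j-J^{j-1}\|_{C^{0,\alpha}(\overline B)}\le C\eta_jr_j^{-\sigma\alpha}\le2^{-j}\epsilon .
\]
Hence $J^j$ converges to a function $\rho$ with $\|\rho-1\|_{C^{0,\alpha}}\le\epsilon$. The map $T^j_\ell$ pushes the density $J^j1_B$ forward to $1_{B'}$. By uniform convergence, $T$ pushes $\rho\,1_B$ forward to $1_{B'}$.

\paragraph{Optimality.} Since the $T^j_t$ are diffeomorphisms, the method of characteristics provides a smooth solution of
\[
\partial_t\phi^j_t+\tfrac12|\nabla\phi^j_t|^2=0\quad\text{on }[0,\ell]\times\mathcal V,\qquad\phi^j_0=\phi^j .
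\]
It equals $x-t/2$ outside $B_t$, and $\phi^j_t(T^j_t(p))=\phi^j(p)+\frac t2|\nabla\phi^j(p)|^2$ for $p\in B$. The curves $t\mapsto T^j_t(p)$ are the trajectories of $v^j_t=\nabla\phi^j_t$. The pairs $(\phi^j_t,v^j_t)$ and $(\phi^{j-1}_t,v^{j-1}_t)$ agree outside $T_t(S^j)$. On this set they differ by at most $Cr_j$, by the preceding formula and the velocity estimate of Proposition \ref{PROPflow}. So they converge uniformly to a continuous pair $(\phi_t,v_t)$.

For every Lipschitz horizontal curve $\gamma:[0,\ell]\to\mathcal V$, we have
\begin{equation}\label{calibration}
\frac12\int_0^\ell|\dot\gamma|^2\,dt=\phi_\ell(\gamma(\ell))-\phi_0(\gamma(0))+\frac12\int_0^\ell|\dot\gamma-v_t(\gamma)|^2\,dt .
\end{equation}
Indeed, the same identity for $(\phi^j_t,v^j_t)$ follows by differentiating $\phi^j_t(\gamma(t))$, and it passes to the limit. Minimizing curves between $\overline B$ and $\overline{B'}$ stay in $\mathcal V$, so
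\begin{equation}\label{dual}
\frac{d(p,q)^2}{2\ell}\ge\phi_\ell(q)-\phi_0(p)\qquad\forall p\in\overline B,\ \forall q\in\overline{B'} .
\end{equation}
Applying the identity for $(\phi^j_t,v^j_t)$ to $t\mapsto T^j_t(p)$, and letting $j\to\infty$, we see that \eqref{dual} is an equality for $q=T(p)$. Integrating \eqref{dual} against a transport plan, we conclude that $T$ is optimal and that every optimal plan is concentrated on the pairs for which equality holds.

\paragraph{Uniqueness.} Let $(p,q)$ be such a pair, and let $\gamma:[0,\ell]\to\mathcal C$ be a minimizing curve of constant speed from $p$ to $q$. By \eqref{calibration}, $\dot\gamma=v_t(\gamma)$ almost everywhere. Consider the continuous curve $c(t)=T_t^{-1}(\gamma(t))$.

Suppose that $c(t_0)\notin K$ for some $t_0$. Then $c(t_0)\notin S^j$ for some $j$, and near $(t_0,\gamma(t_0))$ the field $v$ coincides with the smooth field $v^{j-1}$. By uniqueness for ordinary differential equations, $c$ is constant near $t_0$. The set $\{t\mid c(t)=c(t_0)\}$ is therefore open and closed, and $c$ is constant. If there is no such $t_0$, then $c$ takes values in the totally disconnected set $K$, and is again constant. In both cases $q=T(p)$. This proves (i) and completes the proof of Theorem \ref{THMlocal}.

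\section{Proof of Theorem \ref{THMdist}}\label{SECdist}

We keep the coordinates of Section \ref{SECcoord}, and we now fix $a$ such that $2<a<\sigma\beta$. Lemmas \ref{LEMcharts}, \ref{LEMcells} and \ref{LEMrough} hold without change on $N$, with the frame $Z_1,\dots,Z_{n-1}$. Starting from $U^0=N_0$, we obtain a compact set $K\subset N_0$ of positive $(n-1)$-dimensional measure and a function $u$ on $K$, given by \eqref{defu}, which is not $\beta$-H\"older on any subset of positive measure. We take $r_1$ so small that $0\le u\le\ell$.

\begin{lemma}\label{LEMsep}
If the scales $r_j$ are small enough, then for all $y\ne y'$ in $K$ and all $x,x'\in[-3\ell,3\ell]$,
\[
d\big((x,y),(x',y')\big)>|x-x'|+|u(y)-u(y')| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMsep}]
Let $j$ be the first generation at which $y$ and $y'$ lie in different cells. By \eqref{tail}, $|u(y)-u(y')|\le2\mathsf Nr_j^a$. The function $\chi$ attached to the cell of $y$ satisfies $\chi(y)=1$ and $\chi(y')=0$. By \eqref{frame} and Lemma \ref{LEMcells}(i), we have $X\chi=0$ and $|Y_i\chi|\le C_j/r_j$ on $\mathcal C$.

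Let $\gamma$ be a minimizing curve between the two points. It stays in $\mathcal C$ and has length $\Lambda\le1$. Denote by $\dot\gamma^\perp$ the component of its velocity orthogonal to $X$. Integrating $d\chi$ along $\gamma$ gives $\int|\dot\gamma^\perp|\ge r_j/C_j$. By Minkowski's inequality,
\[
\Lambda^2\ge|x-x'|^2+\Big(\int|\dot\gamma^\perp|\Big)^2,
\]
so that $\Lambda-|x-x'|\ge r_j^2/(2C_j^2)$. As $a>2$, this exceeds $2\mathsf Nr_j^a$ when $r_j$ is small.
\end{proof}

Set
\[
F=\{(-\ell-u(y),y)\mid y\in K\},\qquad E=[-\ell,\ell]\times K .
\]
Let $(x,y)\in E$. Its distance to $(-\ell-u(y),y)$ is $x+\ell+u(y)$, realized by the orbit of $X$. For $y'\ne y$, Lemma \ref{LEMsep} shows that its distance to $(-\ell-u(y'),y')$ is strictly larger than
\[
x+\ell+u(y')+|u(y)-u(y')|\ge x+\ell+u(y).
\]
Thus $d(F,(x,y))=x+\ell+u(y)$ on $E$. Assertion (i) follows from Fubini's theorem and the property of $u$.

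To prove (ii), let $\Gamma=\{(-u(y)/2,y)\mid y\in K\}$, and let $\mu$ be the lift to $\Gamma$ of the normalized Lebesgue measure of $K$. Suppose that $\mu$ charges the image of a Lipschitz map $\Theta:\R^{n-1}\to\R^n$, and let $\Theta'$ be the $y$-component of $\Theta$. Then $\Theta'(\Theta^{-1}(\Gamma))$ has positive measure. By the area formula and \cite[3.2.2]{federer}, $\Theta'$ is bi-Lipschitz on a subset $A\subset\Theta^{-1}(\Gamma)$ of positive measure. So $u$ is Lipschitz on $\Theta'(A)$, which is impossible. Hence $\mu$ vanishes on countably $(n-1)$-rectifiable sets.

By Lemma \ref{LEMsep} and the computation above, each point $p=(-u(y)/2,y)$ of $\Gamma$ has exactly two nearest points in $F'=F\cup(\{\ell\}\times K)$, namely
\[
\Pi^-(p)=(-\ell-u(y),y),\qquad\Pi^+(p)=(\ell,y).
\]
Let $\nu=\frac12(\Pi^-_\#\mu+\Pi^+_\#\mu)$. Every plan between $\mu$ and $\nu$ costs at least $\int d(F',p)^2\,d\mu(p)$, and the plan which splits the mass equally between $\Pi^-$ and $\Pi^+$ attains this bound. An optimal map would therefore equal $\Pi^+$ on some set $A$ and $\Pi^-$ almost everywhere else. The maps $\Pi^\pm$ are injective and have disjoint images, so the restriction of $\mu$ to $A$ would be $\mu/2$. This is absurd, and Theorem \ref{THMdist} is proved.

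\section{Proofs of Theorems \ref{THManalytic} and \ref{THMcarnot}}\label{SECglobal}

\subsection{From abnormal lifts to calibrations}

Let $\pi:T^*M\to M$ be the projection. For $\psi\in\Delta^\perp$, the space
\[
\mathcal H(\psi)=\mathrm{Span}\{\vec h^1(\psi),\dots,\vec h^m(\psi)\}
\]
does not depend on the frame, and $d\pi$ maps it isomorphically onto $\Delta(\pi(\psi))$.

\begin{lemma}\label{LEMfoliation}
Assume that there is a nonempty smooth submanifold $\mathcal S\subset\Delta^\perp$ on which $\pi$ is a submersion, and which carries a nowhere vanishing smooth vector field $\mathcal Z$ with values in $\mathcal H\cap T\mathcal S$. Then $\Delta$ has a complete metric without differentiable transport.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMfoliation}]
Fix $\psi\in\mathcal S$ and a small hypersurface through $\pi(\psi)$ transverse to $d\pi(\mathcal Z(\psi))$. Lift it to $\mathcal S$ by a local section through $\psi$, and let the lift flow along $\mathcal Z$. Near $\psi$ we obtain an $n$-dimensional submanifold which projects diffeomorphically onto an open subset of $M$. The image of $\mathcal Z$ is a nowhere vanishing horizontal vector field $X$ whose orbits are singular.

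Shrinking this open set, choose $f$ with $Xf=1$, and a metric on $\Delta$ for which $X$ is a unit vector orthogonal to $\Delta\cap\ker df$. Then $X=\nabla f$. By a partition of unity, there is a metric $g$ on $\Delta$ which agrees with this one on a smaller open set, and with the restriction of a complete Riemannian metric outside a compact set. It is complete, and $f$ is a calibration of order at least two at its regular points. We conclude by Theorem \ref{THMlocal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORrank}]
If $m=2$ and $n=3$, the nonconstant singular curves lie in the Martinet surface, which is closed and has measure zero \cite{br}. So Proposition \ref{PROPfr} applies.

Let $m=2$ and $n\ge4$. Put $h^{12}=\{h^1,h^2\}$ and $h^{i12}=\{h^i,h^{12}\}$. By total nonholonomy, there is an open set on which $X^1,X^2,[X^1,X^2]$ are independent and do not span all the brackets of length three. Over this set, let $\mathcal S$ be the set of covectors such that $h^1=h^2=h^{12}=0$ and $(h^{112},h^{212})\ne0$. The field $h^{212}\vec h^1-h^{112}\vec h^2$, whose orbits are the regular abnormal extremals of Liu and Sussmann \cite{ls}, annihilates $h^1$, $h^2$ and $h^{12}$ along $\mathcal S$. So Lemma \ref{LEMfoliation} applies.

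If $m$ is odd, take for $\mathcal S$ a small open subset of $\Delta^\perp$ on which the skew-symmetric matrix $(\{h^i,h^j\})$ has constant rank. This matrix has a smooth nowhere vanishing null vector $(c_i)$, and Lemma \ref{LEMfoliation} applies with $\mathcal Z=\sum_ic_i\vec h^i$.
\end{proof}

\subsection{Proof of Theorem \ref{THManalytic}}

That (i) implies (ii) is Proposition \ref{PROPfr}. For the converse we use a stratification of the kind introduced by Belotto da Silva, Parusi\'nski and Rifford \cite{bpr}. The projectivization $\mathbb P\Delta^\perp$ is an analytic manifold on which $\pi$ is proper, and $\mathcal H$ descends to an analytic subbundle of $T(\mathbb PT^*M)$ along it. There is a locally finite partition of $\mathbb P\Delta^\perp$ into subanalytic analytic submanifolds $\mathcal S$, on each of which the rank of $\pi$ and the dimension of $\mathcal H\cap T\mathcal S$ are constant. Indeed, the points of a stratum near which one of these integers is not constant form a subanalytic set of smaller dimension. One removes this set, stratifies it, and continues by descending induction (see \cite{bm} for these properties of subanalytic sets).

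Assume (ii). By Lemma \ref{LEMfoliation}, applied to open pieces of the cones over the strata, we have $\mathcal H\cap T\mathcal S=\{0\}$ on every stratum where $\pi$ is a submersion. Let $\Sigma$ be the closure of the union of the projections of the other strata. Since $\pi$ is proper, $\Sigma$ is a closed subanalytic set of dimension less than $n$, so it has measure zero.

Let $\gamma$ be a singular curve, and let $\psi$ be the image in $\mathbb P\Delta^\perp$ of an abnormal lift. For almost every $t$, the vector $\dot\psi(t)$ belongs to $\mathcal H$ and is tangent to the stratum which contains $\psi(t)$. Hence $\dot\gamma=0$ almost everywhere on the open set $\{t\mid\gamma(t)\notin\Sigma\}$. By connectedness, $\gamma$ is either constant or contained in $\Sigma$. This proves (i).

\subsection{Proof of Theorem \ref{THMcarnot}}

In a fat group, the matrix $(\{h^i,h^j\})$ is invertible on $\Delta^\perp$. Differentiating the equations $h^i(\psi(t))=0$ shows that all singular curves are constant, and Proposition \ref{PROPfr} applies.

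Now let $\G$ be a Carnot group with Lie algebra $\mathfrak g$. A unit vector $X\in V_1$ defines a calibration $f$, namely the scalar product with $X$ of the projection of $\G$ onto $V_1$. Its gradient is the left-invariant field $X$. The bundles $W^i$ are left-invariant, so all points are regular. The order is at least two exactly when
\begin{equation}\label{singline}
\sum_{k\ge0}\ad_X^kV_1\ne\mathfrak g .
\end{equation}
By Theorem \ref{THMlocal}, it suffices to find such an $X$ when $\G$ is not fat (compare \cite{riffordricci}, where Carnot groups without singular minimizers are shown to be fat). In step two, this is the definition of fatness.

In step at least three, take a nonzero linear form $\lambda$ on $V_3$, and define $\mathcal Q(X)\in V_1$ by
\[
\langle\mathcal Q(X),Y\rangle=\lambda([X,[X,Y]])\qquad\forall Y\in V_1 .
\]
Then $\mathcal Q(X)\perp X$ and $\mathcal Q(-X)=\mathcal Q(X)$. If $\mathcal Q$ had no zero on the unit sphere of $V_1$, the first property would make $\mathcal Q/|\mathcal Q|$ homotopic to the identity. The second would make its degree modulo $2$ vanish, because its fibers consist of antipodal pairs. So $\mathcal Q(X)=0$ for some unit vector $X$. For this vector $\ad_X^2V_1\ne V_3$, and \eqref{singline} follows since $\ad_X^kV_1\subset V_{k+1}$.

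\appendix

\section{Rescaled charts}\label{appcharts}

\begin{proof}[Proof of Lemma \ref{LEMcharts}]
We have $\Phi_{p,r}(z)=\Phi_{p,1}(r^{w_0}z_0,\dots,r^{w_{n-1}}z_{n-1})$. On a small ball independent of $p$ and $r$, this map is therefore a diffeomorphism for $r\in(0,1]$, and it is smooth in $(p,r,z)$ up to $r=0$. For $r>0$, define a matrix $\mathsf A(s,z)$, $s\in[0,1]$, by
\[
\frac{\partial}{\partial z_l}\big(\Phi_{p,r}(sz)\big)=\sum_j\mathsf A_{jl}(s,z)\,r^{w_j}Z_j\big(\Phi_{p,r}(sz)\big).
\]
The $s$-derivative of $\Phi_{p,r}(sz)$ is $\sum_kz_kr^{w_k}Z_k$. Equality of the mixed derivatives and \eqref{structure} give
\[
\partial_s\mathsf A_{jl}=\delta_{jl}-\sum_{k,i}r^{w_k+w_i-w_j}\,c^j_{ki}\big(\Phi_{p,r}(sz)\big)\,z_k\,\mathsf A_{il},\qquad\mathsf A(0,z)=0 .
\]
Only nonnegative powers of $r$ occur. So $\mathsf A(1,z)$ is smooth in $(p,r,z)$ up to $r=0$, and it is the identity at $z=0$. By compactness, it is uniformly close to the identity on $\B$ if $\delta$ is small. The fields $\hat Z_k$ are the columns of $\mathsf A(1,z)^{-1}$, which gives (i) and (ii). Assertion (iii) holds with
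\[
\mathsf m(z)=\det\mathsf A(1,z)\,\big|\det(Z_0,\dots,Z_{n-1})\big|\big(\Phi_{p,r}(z)\big).\qedhere
\]
\end{proof}

\section{The theorem of Figalli and Rifford}\label{appFR}

We use two results from \cite[Theorem 3.2 and Section 5]{fr}, the first of which relies on \cite{cr}. Let $(\Delta,g)$ be complete, let $\mathcal O\subset M\times M$ be open, and let $D$ be the diagonal.
\begin{itemize}
\item[(a)] If no pair in $\mathcal O\setminus D$ is joined by a singular minimizing curve, then $d^2$ is locally semiconcave on $\mathcal O\setminus D$.
\item[(b)] Assume that $d^2$ is locally semiconcave on $\mathcal O\setminus D$. Let $\mu,\nu$ be compactly supported probability measures, with $\mu$ absolutely continuous and $\mathrm{supp}(\mu\times\nu)\subset\mathcal O$. Then the optimal plan is induced by a map $T$. Moreover there are an open set $\mathcal M$ and a function $\phi$, locally semiconcave near $\mathcal M\cap\mathrm{supp}\,\mu$, such that $\mu$-almost everywhere $T(p)=\mathrm{Exp}_p(-\frac12d_p\phi)$ on $\mathcal M$ and $T(p)=p$ outside $\mathcal M$.
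\end{itemize}

\begin{proposition}\label{PROPfr}
If a closed set $\Sigma$ of measure zero contains all nonconstant singular curves of $\Delta$, then $(\Delta,g)$ has differentiable transport for every complete metric $g$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPfr}]
By (a), we may use (b) with $\mathcal O=(M\setminus\Sigma)\times M$. If $A\subset M\setminus\Sigma$ is compact, the restriction of an optimal plan to $A\times M$ is optimal between its marginals. So it is induced by a map of the form described in (b). By Alexandrov's theorem, the differential of a semiconcave function is approximately differentiable almost everywhere, and hence so is this map. Countably many such sets $A$ cover $M\setminus\Sigma$. Thus every optimal plan is induced by a map which is approximately differentiable $\mu$-almost everywhere. Applying this to the average of two optimal plans gives uniqueness.
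\end{proof}

\end{document}
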